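\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Esp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\ind}{\mathbf 1}

\title{Kostlan Shub Smale systems with few or no real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact logarithmic asymptotics, as $n\to\infty$, of the probability that a Kostlan-Shub-Smale system of $n$ equations in $n$ unknowns has no real root, and of the probability that it has only an exponentially small fraction of the expected number. The formulas are explicit and hold uniformly over all even degrees $d\geq6$. For fixed $d$ the first probability is $\exp\big(-(\frac{\log d}{2(d-1)!!}+o(1))\,n^{d/2+1}\big)$. For fixed odd $d\geq 7$ we show that the speed of the lower tail is $n^{(d+3)/2}$.
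\begin{center}{\bf R\'esum\'e}\end{center}
Nous obtenons un \'equivalent explicite, quand $n\to\infty$, du logarithme de la probabilit\'e qu'un syst\`eme de Kostlan-Shub-Smale de $n$ \'equations \`a $n$ inconnues ait peu ou pas de racines r\'eelles, uniform\'ement en le degr\'e pair $d\geq6$.
\end{abstract}

Let $X=(X_1,\dots,X_n)$ be a Kostlan-Shub-Smale (KSS) system of degree $d$, written in homogeneous form:
\[
X_i(x)=\sum_{j_0+\dots+j_n=d}\xi^{(i)}_{j}\,x_0^{j_0}\cdots x_n^{j_n},\qquad x\in\R^{n+1}.
\]
The $\xi^{(i)}_j$ are independent centered Gaussian variables with variances $d!/(j_0!\cdots j_n!)$. We write $N(F)$ for the number of roots of a system $F$ in the real projective space, and $N_{n,d}=N(X)$. Kostlan, Shub and Smale \cite{ke,ss} proved that $\Esp N_{n,d}=d^{n/2}$.

When $d$ is even the system may have no real root at all, and we determine how unlikely this is. Put $d_*=\min(d,n)$ and, for even $d$,
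\[
\capa=\frac{(n+1)(n+3)\cdots(n+d-1)}{1\cdot3\cdots(d-1)}.
\]
This is the capacity of the unit sphere for the covariance kernel $\langle x,y\rangle^d$.

\begin{theorem}\label{teo}
Fix $\alpha\in(0,1]$. As $n\to\infty$, uniformly over all even $d\geq6$,
\begin{align}
\log\Prob(N_{n,d}=0)&=-\Big(\frac12+o(1)\Big)\,\capa\cdot n\log d_*,\label{eq:none}\\
\log\Prob\big(N_{n,d}\leq d_*^{-\alpha n/2}\,\Esp N_{n,d}\big)&=-\Big(\frac\alpha2+o(1)\Big)\,\capa\cdot n\log d_*.\label{eq:few}
\end{align}
\end{theorem}

There is no restriction on the growth of $d$. The two extreme cases are as follows.

\begin{corollary}\label{coro}
(a) For fixed even $d\geq6$,
\[
\lim_{n\to\infty}\frac{\log\Prob(N_{n,d}=0)}{n^{d/2+1}}=-\frac{\log d}{2\,(d-1)!!}.
\]
Moreover, if $\bar X\in\R^n$ is the average of $X$ over the unit sphere, then conditionally on $N_{n,d}=0$ we have $|\bar X|^2/(n\log d)\to1$ in probability.

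(b) The upper and lower limits of $-d^{-n/2}\log\Prob(N_{n,d}=0)$, as $d\to\infty$ through even values, are both equivalent as $n\to\infty$ to
$\sqrt\pi\,n\log n\big/\big(2^{n/2+1}\Gamma(\frac{n+1}2)\big)$.
\end{corollary}

In odd degree there is always a root, and the lower tail has a different speed.

\begin{theorem}\label{teo2}
Fix an odd $d\geq7$ and $\alpha\in(0,1)$. There are $c,C>0$ such that, for large $n$,
\[
c\,n^{(d+3)/2}\leq-\log\Prob\big(N_{n,d}\leq d^{(1-\alpha)n/2}\big)\leq C\,n^{(d+3)/2}.
\]
\end{theorem}

The typical behaviour of $N_{n,d}$ has been studied in two regimes. For $d\to\infty$, Dalmao \cite{da} obtained the asymptotic variance and a CLT when $n=1$, and Armentano, Aza\"is, Dalmao and Le\'on \cite{aadl} proved the CLT for every fixed $n$. For $n\to\infty$, Wschebor \cite{ws} and Subag \cite{su} proved concentration around the mean by estimating the variance. Subag's estimate gives $\Prob(N_{n,d}=0)=O(n^{-1/2})$ uniformly in the degrees. The only earlier upper bounds for this probability in high dimension that we know of come from Chebyshev's inequality.

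The absence of real roots has been studied mostly in one variable: see Dembo, Poonen, Shao and Zeitouni \cite{dpsz} for Kac polynomials, and Schehr and Majumdar \cite{sm} for KSS polynomials, where the rate is a persistence exponent with no known closed form. For one scalar field in high dimension, Huang and Sellke \cite{hs} showed that the lower tail of the maximum has speed at least $n^2$. Rates of the form ``capacity times logarithm'' are familiar from the entropic repulsion of scalar Gaussian fields \cite{bdz,ffm}, and our lower bounds use the same mechanism, a constant shift.

The upper bounds are the main difficulty. A scalar field without zeros has a constant sign, which is a convex condition, but a system without roots admits no such description. We show that the high harmonics of $X$ create roots with overwhelming probability, unless the low harmonics are large on almost all of the sphere. When $d\to\infty$ we combine a second moment estimate with Gaussian concentration, an idea due to Talagrand and used for polymers by Carmona and Hu \cite{ch}. For fixed $d$ the roots may be too unstable for this. We then represent the conditioned measure by F\"ollmer's drift \cite{fo,le}, and run the second moment method under that measure, cancelling the drift at each point of the sphere by a Girsanov weight.

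\begin{remark}
Degrees $d\leq5$ are not covered, and some restriction is necessary. For $d=2$, formula \eqref{eq:none} would give $\exp(-(\frac{\log2}2+o(1))n^2)$, whereas $X_1$ is positive definite with the larger probability $\exp(-(\frac{\log3}4+o(1))n^2)$ \cite{dm}. For $d=4$ the inequality in Lemma \ref{lemma:ineq} fails, and we do not know the correct constant.
\end{remark}

Section 1 introduces the harmonic decomposition and the estimates shared by both regimes. The lower bounds are in Section 2. The upper bounds and the proofs of the theorems are in Section 3. The lemmas are proved in Section 4.

\section{Preliminaries}
We regard homogeneous polynomials as functions on the unit sphere $S\subset\R^{n+1}$, with uniform probability $\sigma$. Gradients and Hessians are those of $S$. The covariance of $X_i$ is $q^d$, where $q=\langle x,y\rangle$. Thus $X$ is a standard Gaussian vector for the norm $\|\cdot\|$ whose reproducing kernel is $q^d$. Under $\sigma(dy)$, the density of $q$ is at most $\sqrt n\,(1-q^2)^{(n-2)/2}$. We write $N_\alpha=d_*^{-\alpha n/2}d^{n/2}$.

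By passing to subsequences, it suffices to treat two regimes as $n\to\infty$:
\begin{center}
(F) $d\geq6$ is fixed, of either parity;\qquad (L) $d$ is even and $d\to\infty$.
\end{center}
All statements are for large $n$. The constants $c,C>0$ change from line to line and depend only on fixed parameters, which include $d$ in regime (F).

\medskip
\noindent{\bf Spherical harmonics:}\\
Let $\cH_j$ be the space of spherical harmonics of degree $j$, with Laplace eigenvalue $-\omega_j$, where $\omega_j=j(j+n-1)$. Let $h_j$ denote the component of $h$ in $\cH_j$. For an integer $m\geq0$ put
\[
\kappa_m=\int|q|^m\,d\sigma(y),\qquad Q_m(x,y)=q^m/\kappa_m .
\]
Then $\kappa_{m+2}/\kappa_m=(m+1)/(m+n+1)$, so $\capa=1/\kappa_d$. By the Funk-Hecke formula, the eigenvalue $\ell_j(m)$ of $Q_m$ on $\cH_j$ vanishes unless $j\leq m$ and $j\equiv m$ mod $2$. For these $j$,
\begin{equation}\label{eq:FH}
\frac{\ell_{j+2}(m)}{\ell_j(m)}=\frac{m-j}{m+j+n+1}.
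\end{equation}
For even $m$ we have $\ell_0(m)=1$. For odd $m$, log-convexity of moments gives $\ell_1(m)=\kappa_{m+1}/\kappa_m\geq\sqrt{m/(m+n)}$. With $\lambda_j=\kappa_d\ell_j(d)$,
\[
\|h_j\|^2_{L^2(\sigma)}=\lambda_j\|h_j\|^2,\qquad \sum_j\lambda_j\dim\cH_j=1 .
\]
In regime (F) the nonzero $\lambda_j$ satisfy $\lambda_j\asymp n^{-(d+j)/2}$. In regime (L) we use the next lemma.

\begin{lemma}\label{lemma:spec}
Let $d$ be even and $m=4\lceil\sqrt{d(n+d)}\rceil$. For even $j\leq d$,
\[
\ell_j(m)\geq\ell_j(d)^{1/2},\qquad \omega_j\leq4(n+d)\log\frac1{\ell_j(d)} .
\]
Both $\log(1/\kappa_d)$ and $\log(1/\kappa_m)$ equal $\frac n2\log(d/d_*)+O(n)$.
\end{lemma}

Let $\Omega_{ab}=x_a\partial_b-x_b\partial_a$ for $a<b$, and let $D^kh$ be the array of all $k$-fold compositions of these fields applied to $h$. The following lemma says that high harmonics are small on average against any measure of bounded $Q_m$-energy.

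\begin{lemma}\label{lemma:schur}
Let $m\geq d$, $m\equiv d$ mod $2$, and let $\mu$ be a finite measure on $S$ with $\mu(S)\geq c$ and $\iint|Q_m|\,d\mu\,d\mu\leq C$. There is a Borel set $E'$ with $\mu(E')\geq c/2$ such that, for every system $h$ of degree $d$ and every $k\geq0$,
\[
\int_{E'}|D^kh|^2d\mu\leq\frac{2C}c\sum_j\frac{\omega_j^k\,\lambda_j}{\ell_j(m)}\,\|h_j\|^2 .
\]
\end{lemma}

In regime (L) we put
\[
\rho^2=\frac1{16n(n+d)},\qquad \cD h(x)^2=\sum_{k\geq0}\frac{\rho^{2k}}{k!}|D^kh(x)|^2 .
\]
By Lemma \ref{lemma:spec},
\begin{equation}\label{eq:rho}
e^{\rho^2\omega_j}\leq e^{n\rho^2\omega_j}\leq\ell_j(d)^{-1/4}.
\end{equation}

\begin{lemma}\label{lemma:env}
On the cap of radius $\rho$ around $x$ we have $|h|\leq C\,\cD h(x)$ and $\|\nabla^2h\|_{\op}\leq C\rho^{-2}\cD h(x)$. Moreover $\|\cD h\|^2_{L^2(\sigma)}\leq\kappa_d\|h\|^2$ and $\Esp\,\cD X_1(x)^2\leq C$.
\end{lemma}

\noindent{\bf Low and high parts:}\\
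In regime (F) let $\cV=\cH_d$. In regime (L) let $\cV$ be the sum of the $\cH_j$, with $j\leq d$ even, such that $\ell_j(d)\leq n^{-100}$. Write
\[
X=G+U,
\]
where $U$ is the orthogonal projection of $X$ on $\cV^n$. Then $G$ and $U$ are independent, and the law $\gamma$ of $U$ is the standard Gaussian measure of $\cV^n$. Let $s_0^2$ be the variance of $U_1(x)$, let $s_1^2$ be that of its derivative in a unit direction, and let $r(q)$ be its correlation function. By isotropy, $(U(x)/s_0,\nabla U(x)/s_1)$ is a standard Gaussian vector.

\begin{lemma}\label{lemma:cov}
In both regimes $s_0^2=1+O(1/n)$, $s_1^2=d\,(1+O(1/n))$ and
\[
|r(q)-q^d|\leq\frac{C(1-q^{2d})}{n\log d_*}.
\]
In regime (F) we also have $|r^{(i)}(q)|\leq C(|q|+n^{-1/2})^{d-i}$ for $i=0,1,2$.
\end{lemma}

Fix $0<u<\alpha\leq1$ and $c_0>0$, and put $v=u\log d_*$. We call a value of $G$ \emph{admissible} if there is a Borel set $E\subset S$ with $\sigma(E)\geq c_0$ such that
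\begin{equation}\label{eq:adm}
(|G|+1)^2\leq s_0^2\,vn\quad\text{on }E,
\end{equation}
and if in addition $\|G\|\leq n^d$ in regime (F), or $\cD G\leq n^2$ on $E$ in regime (L).

\medskip
\noindent{\bf Near-roots:}\\
Let $B=d+1$ in regime (F) and $B=5$ in regime (L). Put $\tau=n^{-B-3}$ and $\eta=\tau/(4n^2)$. We say that $x$ is a \emph{near-root} of $F$ if
\begin{equation}\label{eq:near}
|F(x)|\leq\eta,\qquad\|\nabla F(x)^{-1}\|_{\op}\leq n^2/\sqrt d,\qquad|\det\nabla F(x)|\geq d^{n/2}\sqrt{n!}\,e^{-\sqrt n}.
\end{equation}
With $\mathbb B_\eta$ the ball of radius $\eta$ in $\R^n$, let
\[
p_0=\vol(\mathbb B_\eta)\,(2\pi)^{-n/2}e^{-vn/2}\geq n^{-Cn}.
\]

\begin{lemma}\label{lemma:two}
Fix an admissible $G$, let $F=G+U$, and let $x,y\in E$. Then $p(x):=\Prob(|F(x)|\leq\eta)\geq p_0$. The last two conditions in \eqref{eq:near} are independent of $U(x)$ and hold with probability $1-o(1)$, uniformly in $G$ and $x$. Finally,
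\[
\Prob(|F(x)|\leq\eta,\ |F(y)|\leq\eta)\leq p(x)p(y)R(q),
\]
where
\[
R(q)=\min\Big\{\frac1{p_0},\ C(1-q^{2d})^{-n/2}\exp\Big(\frac{vn|q|^d}{1+|q|^d}\Big)\Big\}\geq1 .
\]
\end{lemma}

\begin{lemma}\label{lemma:count}
Let $F,h$ be systems of degree $d$, and let $T$ be a Borel set of near-roots of $F$ with $\sigma(T)\geq p_0\,e^{-2n^{2/3}}$. Suppose that $\|\nabla^2F\|_{\op}\leq d\,n^B$ and $|h|\leq\eta$ on the cap of radius $2\tau/\sqrt d$ around each point of $T$. Then $N(F+h)>N_\alpha$.
\end{lemma}

\section{Lower bounds}

\begin{proposition}\label{prop:low}
The lower bounds on the probabilities in Theorems \ref{teo} and \ref{teo2} hold.
\end{proposition}

\begin{proof}
We use two standard facts. First, the Cameron-Martin formula gives $\Prob(X\in\cA)=\Esp[\ind_{X+h\in\cA}\,e^{-\langle X,h\rangle-\|h\|^2/2}]$. Since $\Prob(\langle X,h\rangle\leq\|h\|)\geq3/4$,
\begin{equation}\label{eq:shift}
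\Prob(X+h\in\cA)\geq\tfrac12\quad\Longrightarrow\quad\Prob(X\in\cA)\geq\tfrac14e^{-\|h\|^2/2-\|h\|}.
\end{equation}
Second, consider a Gaussian system with independent coordinates, covariance $\psi(q)$ and constant mean $b\in\R^n$. By the Rice formula \cite{aw}, its mean number of roots on $S$ is
\begin{equation}\label{eq:Rice}
2\,(\psi'(1)/\psi(1))^{n/2}\,e^{-|b|^2/(2\psi(1))}.
\end{equation}

Let $d$ be even. Let $h$ be the system equal to $(z,0,\dots,0)$ on $S$, with $z^2=\alpha n\log d_*+2\log2$. Then $\|h\|^2=\capa\,z^2$ and $\Esp N(X+h)=N_\alpha/2$. Hence $\Prob(N(X+h)<N_\alpha)\geq1/2$, and \eqref{eq:shift} gives the lower bound in \eqref{eq:few}. In regime (F) we have $N_1=1$, so this also gives the lower bound in \eqref{eq:none}.

For \eqref{eq:none} in regime (L), fix $\varepsilon>0$ and let $z^2=(1+2\varepsilon)n\log d_*$. The Cameron-Martin formula and symmetry give
\[
\Prob(N_{n,d}=0)\geq\Prob(\sup\nolimits_S|X_1-z|<z)\geq e^{-\capa\,z^2/2}\,\Prob(\sup\nolimits_S|X_1|<z).
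\]
Cover $S$ by at most $(C\sqrt d)^n$ caps of radius $d^{-1/2}$. Since $\Esp(X_1(x)-X_1(y))^2\leq d|x-y|^2$, the Sudakov-Fernique inequality bounds the expected supremum of $X_1$ on a cap by $\sqrt{n+1}$. By Gaussian concentration, and because $d_*\to\infty$, the probability that $|X_1|$ reaches $z$ on a given cap is at most $d_*^{-(1+\varepsilon)n/2}$. Symmetric convex sets are positively correlated under a centered Gaussian measure \cite{ro}. Thus, using Lemma \ref{lemma:spec},
\[
\Prob(\sup\nolimits_S|X_1|<z)\geq\exp\big(-2(C\sqrt d)^nd_*^{-(1+\varepsilon)n/2}\big)\geq e^{-\capa}.
\]
Letting $\varepsilon\to0$ gives the bound.

Let $d$ be odd and fixed, and $\alpha<1$. Choose $z$ with $(d+z^2)/(1+z^2)<d^{1-\alpha}$. Put $h(x)=z|x|^{d-1}\Xi x$, where $\Xi$ is an $n\times(n+1)$ standard Gaussian matrix independent of $X$. By \eqref{eq:Rice} with $\psi(q)=q^d+z^2q$, we have $\Esp N(X+h)=o(N_\alpha)$. Also $\Esp\|h\|^2=z^2n/\lambda_1\leq Cn^{(d+3)/2}$. So some deterministic value of $h$ satisfies $\|h\|^2\leq Cn^{(d+3)/2}$ and $\Prob(N(X+h)\leq N_\alpha)\geq1/2$. We conclude by \eqref{eq:shift}.
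\end{proof}

\section{Upper bounds}
We show that, for admissible $G$, the event $N(G+U)\leq N_\alpha$ is negligible at the scale of Theorem \ref{teo}.

\medskip
\noindent{\bf Growing degree:}

\begin{lemma}\label{lemma:intL}
In regime (L), with $m$ as in Lemma \ref{lemma:spec}, $\int Q_m(x,y)R(q)\,d\sigma(y)\leq C$.
\end{lemma}

\begin{proposition}\label{prop:L}
In regime (L), for each fixed $A>0$ and uniformly over admissible $G$,
\[
\gamma\{U:N(G+U)\leq N_\alpha\}\leq\exp(-A\,\capa\cdot n\log d_*).
\]
\end{proposition}

\begin{proof}
Let $T_U$ be the set of near-roots $x\in E$ of $G+U$ at which $\cD U(x)\leq n^2$, and let
\[
d\mu_U(x)=\ind_{T_U}(x)\,\frac{d\sigma(x)}{p(x)}.
\]
By Lemma \ref{lemma:env} and Gaussian regression, $\Esp[\cD U(x)^2\mid U(x)]\leq C(n+|U(x)|^2)$. When $x\in E$ and $|G(x)+U(x)|\leq\eta$, this is at most $Cn\log n$. With Lemma \ref{lemma:two} we get $\Esp\,\mu_U(S)\geq c_0/2$. The kernel $Q_m-1$ is positive semidefinite, so Lemmas \ref{lemma:two} and \ref{lemma:intL} give
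\[
\Esp\,\mu_U(S)^2\leq\Esp\iint Q_m\,d\mu_U\,d\mu_U\leq C .
\]
By the Paley-Zygmund and Markov inequalities, the set
\[
\mathcal B=\Big\{U:\ \mu_U(S)\geq c,\ \iint Q_m\,d\mu_U\,d\mu_U\leq C\Big\}
\]
has $\gamma(\mathcal B)\geq c$ for suitable constants.

Let $K=A\,\capa\cdot n\log d_*$, and suppose that the event $\cA$ in the statement has $\gamma(\cA)>e^{-K}$. By Gaussian concentration there are $U\in\mathcal B$ and $h\in\cV^n$ with $U+h\in\cA$ and $\|h\|^2\leq CK$. For the degrees $j$ occurring in $\cV$, Lemma \ref{lemma:spec} and \eqref{eq:rho} give
\[
e^{\rho^2\omega_j}\lambda_j/\ell_j(m)\leq\kappa_d\,\ell_j(d)^{1/4}\leq\kappa_d\,n^{-25}.
\]
So Lemma \ref{lemma:schur} provides a set $E'$ with $\mu_U(E')\geq c$ and
\[
\int_{E'}(\cD h)^2d\mu_U\leq C\kappa_d\,n^{-25}K\leq Cn^{-24}\log n .
\]
Hence $T=\{x\in T_U\cap E':\cD h(x)\leq n^{-11}\}$ has $\mu_U(T)\geq c$, and therefore $\sigma(T)\geq c\,p_0$.

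We have $\rho^{-2}\leq32n^2d$, so $\rho\geq2\tau/\sqrt d$. By Lemma \ref{lemma:env}, on the cap of radius $\rho$ around a point of $T$,
\[
|h|\leq Cn^{-11}\leq\eta,\qquad\|\nabla^2(G+U)\|_{\op}\leq Cn^4d\leq d\,n^5 .
\]
Lemma \ref{lemma:count} gives $N(G+U+h)>N_\alpha$, which contradicts $U+h\in\cA$.
\end{proof}

\noindent{\bf Fixed degree:}\\
The next inequality makes the second moment method work for every $v<\log d$, that is, up to the level at which the expected number of roots becomes small. This is why the constants in Theorem \ref{teo} are explicit.

\begin{lemma}\label{lemma:ineq}
For $d\geq6$ and $0\leq q\leq1$,
\[
\log\big(1+q^2+\dots+q^{2d-2}\big)\geq2\log d\,\frac{q^d}{1+q^d}.
\]
\end{lemma}

We use the following form of F\"ollmer's theorem \cite{fo,le}. If $\cA\subset\cV^n$ is a Borel set with $\gamma(\cA)>0$, there is a filtered probability space carrying a standard Brownian motion $W$ in $\cV^n$ and a progressively measurable process $(h_t)$ in $\cV^n$ such that
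\begin{equation}\label{eq:Follmer}
U^*:=W_1+\int_0^1h_t\,dt\in\cA\ \text{ a.s.},\qquad\Esp\int_0^1\|h_t\|^2dt=2\log\frac1{\gamma(\cA)} .
\end{equation}

At each point of $S$ we switch off the drift once its local cost becomes too large. Put $\varrho=(2\omega_d)^{-1/2}\asymp n^{-1/2}$ and $a^2=(\log n)/n$, and define
\[
P_t(x)=\big(\varrho^kD^kh_t(x)\big)_{k\geq0},\qquad\Phi_t(x)^2=\int_0^t|P_{t'}(x)|^2dt',\qquad\chi_t(x)=\chi(\Phi_t(x)/a).
\]
Here $\chi$ equals $1$ on $[0,1]$, equals $0$ on $[2,\infty)$, and is affine in between. The sequence $P_t(x)$ is square summable, because $\sup_S|D^kg|^2\leq\dim\cH_d\cdot\omega_d^k\|g\|^2_{L^2(\sigma)}$ for $g\in\cV^n$.

Let $J_xg=(g(x)/s_0,\nabla g(x)/s_1)$, so that $J_xW$ is a standard Brownian motion. Put
\[
b^x_t=\chi_t(x)J_xh_t,\qquad Y_x=J_xW_1+\int_0^1b_t^x\,dt,\qquad
L_x=\exp\Big(-\int_0^1\langle b_t^x,d(J_xW_t)\rangle-\frac12\int_0^1|b_t^x|^2dt\Big).
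\]
We take versions that are jointly measurable in $x$ and the outcome. Let $\bar b^x_t=\chi_t(x)h_t(x)/s_0$ be the first component of $b^x_t$.

\begin{lemma}\label{lemma:drift}
Almost surely, for all $x,y\in S$, with $\theta$ their geodesic distance,
\[
\int_0^1|b_t^x|^2dt\leq C\log n,\qquad\int_0^1|\bar b_t^x-\bar b_t^y|^2dt\leq C\theta^2\log n .
\]
\end{lemma}

Fix an admissible $G$. Whether $x$ is a near-root of $G+g$ depends only on $J_xg$. Let $\Gamma_x$ be the corresponding set of values of $J_xg$, and define
\[
M_x=\frac{L_x}{p(x)}\,\ind\{Y_x\in\Gamma_x,\ L_x\leq e^{n^{2/3}}\},\qquad d\mu(x)=\ind_E(x)M_x\,d\sigma(x).
\]
Choose an integer $m=n^{1-2/d}+O(1)$ with $m\equiv d$ mod $2$. By \eqref{eq:FH}, $\ell_d(m)\geq c(m/n)^{d/2}\geq c/n$. Hence
\begin{equation}\label{eq:gain}
\lambda_d/\ell_d(m)\leq Cn^{1-d}.
\end{equation}

\begin{lemma}\label{lemma:mom}
With constants that do not depend on the drift,
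\[
\Esp\,\mu(S)\geq c_0/2,\qquad\Esp\iint(1+|Q_m|)\,d\mu\,d\mu\leq C .
\]
\end{lemma}

\begin{proposition}\label{prop:F}
In regime (F), for each fixed $A>0$ and uniformly over admissible $G$,
\[
\gamma\{U:N(G+U)\leq N_\alpha\}\leq\exp(-A\,n^{d-2}).
\]
\end{proposition}

\begin{proof}
Since $\dim\cV^n\leq Cn^{d+1}$, we have $\gamma(\|U\|>n^d)\leq e^{-cn^{2d}}$. It is therefore enough to rule out $\gamma(\cA)\geq\exp(-2An^{d-2})$ for
\[
\cA=\{U:\ N(G+U)\leq N_\alpha,\ \|U\|\leq n^d\}.
\]
Suppose that this inequality holds, and apply \eqref{eq:Follmer}. By Lemma \ref{lemma:mom} and the Paley-Zygmund and Markov inequalities, there is an outcome for which
\[
U^*\in\cA,\qquad\mu(S)\geq c,\qquad\iint|Q_m|\,d\mu\,d\mu\leq C,\qquad\int_0^1\|h_t\|^2dt\leq Cn^{d-2}.
\]
Fix this outcome, and let $E'$ be the set given by Lemma \ref{lemma:schur}. Applying that lemma to each $h_t$, and using \eqref{eq:gain} and $\varrho^2\omega_d=1/2$, we get
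\[
\int_{E'}\Phi_1^2\,d\mu\leq Cn^{1-d}\int_0^1\|h_t\|^2dt\leq\frac Cn=o(a^2).
\]
Thus $T=\{x\in E\cap E':M_x>0,\ \Phi_1(x)\leq a\}$ has $\mu(T)\geq c$. As $M_x\leq e^{n^{2/3}}/p_0$, it follows that $\sigma(T)\geq c\,p_0\,e^{-n^{2/3}}$.

At a point $x\in T$ we have $\chi_t(x)=1$ for all $t$. So $Y_x=J_xU^*$, and $x$ is a near-root of $F=G+U^*$. Also $\|\nabla^2F\|_{\op}\leq C\|F\|\leq d\,n^{d+1}$ on $S$, by the reproducing property. Lemma \ref{lemma:count}, with zero perturbation, gives $N(F)>N_\alpha$. This contradicts $U^*\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{teo} and \ref{teo2}]
By Proposition \ref{prop:low}, it remains to bound $\Prob(N_{n,d}\leq N_\alpha)$ from above; the case $\alpha=1$ covers \eqref{eq:none}. Let $\lambda=\max_j\lambda_j$. Thus $\lambda=1/\capa$ for even $d$, and $\lambda=\lambda_1\asymp n^{-(d+1)/2}$ for fixed odd $d$.

Fix $0<u''<u'<u<\alpha$. The function $G\mapsto\|G\|_{L^2(\sigma)}$ is $\sqrt\lambda$-Lipschitz for $\|\cdot\|$, and its mean square is $n(1-s_0^2)=O(1)$. By Gaussian concentration,
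\begin{equation}\label{eq:lowpart}
\Prob\big(\|G\|^2_{L^2(\sigma)}>u'n\log d_*\big)\leq\exp\Big(-\frac{u''n\log d_*}{2\lambda}\Big).
\end{equation}
Outside this event, Markov's inequality shows that \eqref{eq:adm} holds on a set of measure at least $2c_0$, for some $c_0>0$ depending only on $u$ and $u'$.

In regime (F), $\Prob(\|G\|>n^d)\leq e^{-cn^{2d}}$. In regime (L), Lemma \ref{lemma:env} and Gaussian concentration give $\Prob(\|\cD G\|_{L^2(\sigma)}>n)\leq e^{-c\,\capa\,n^2}$, and outside this event $\sigma(\cD G>n^2)\leq n^{-2}$. So the probability that $G$ is not admissible is at most twice the right-hand side of \eqref{eq:lowpart}.

For admissible $G$ we apply Proposition \ref{prop:L} or \ref{prop:F} with $A$ large. The resulting bound is smaller than \eqref{eq:lowpart}. Indeed, in regime (F) we have $n/\lambda\leq Cn^{d-2}$, because $d/2+1\leq d-2$ for $d\geq6$ and $(d+3)/2\leq d-2$ for $d\geq7$. Therefore
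\[
\Prob(N_{n,d}\leq N_\alpha)\leq3\exp\Big(-\frac{u''n\log d_*}{2\lambda}\Big).
\]
Letting $u''\uparrow\alpha$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The asymptotic formulas follow from \eqref{eq:none}. For fixed $d$ we have $\capa\sim n^{d/2}/(d-1)!!$, and for fixed $n$ we have $\capa\sim\sqrt\pi\,(d/2)^{n/2}/\Gamma(\frac{n+1}2)$.

For the conditional statement fix $\varepsilon\in(0,1)$. The vector $\bar X$ is centered Gaussian with covariance $I/\capa$. The function $\|G-\bar X\|_{L^2(\sigma)}$ has bounded mean and is $\sqrt{\lambda_2}$-Lipschitz, with $\lambda_2\leq C/(n\,\capa)$. By \eqref{eq:none}, each of the events
\[
|\bar X|^2\geq(1+\varepsilon)n\log d,\qquad\|G-\bar X\|_{L^2(\sigma)}\geq n^{1/4},\qquad\|G\|>n^d
\]
therefore has probability $o(\Prob(N_{n,d}=0))$. Outside them, $|\bar X|^2\leq(1-\varepsilon)n\log d$ implies that $G$ is admissible with $u=1-\varepsilon/2$ and $\alpha=1$. By Proposition \ref{prop:F} with $A$ large, this case also contributes $o(\Prob(N_{n,d}=0))$.
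\end{proof}

\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lemma:spec}]
Let $i$ run over $0,2,\dots,j-2$, and put $w_i=n+1+2i\leq2(n+d)$. By \eqref{eq:FH},
\[
1/\ell_j(d)=\prod_i(1+z_i),\quad z_i=\frac{w_i}{d-i};\qquad 1/\ell_j(m)=\prod_i(1+z_i'),\quad z'_i=\frac{w_i}{m-i}.
\]
Since $m-i\geq3\sqrt{d(n+d)}$, both $z_i'$ and $(z_i')^2$ are at most $z_i/3$. So $(1+z_i')^2\leq1+z_i$, which is the first claim. For the second, note that $\log(1+z_i)\geq z_i/(1+z_i)\geq w_i/(2(n+d))$ and $\sum_iw_i=\omega_j/2$.

Finally, for even $k$, comparison with an integral gives
\[
\log\frac1{\kappa_k}=\sum_{0\leq l<k/2}\log\Big(1+\frac n{2l+1}\Big)=\frac n2\log\Big(1+\frac kn\Big)+O(n).
\]
For $k=d$ and for $k=m$ we have $1+k/n\asymp d/d_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:schur}]
Let $E'=\{x:\int|Q_m(x,y)|\,d\mu(y)\leq2C/c\}$. By Markov's inequality, $\mu(E')\geq c/2$. Consider the restriction map from the reproducing kernel space of $Q_m$ to $L^2(E',\mu)$. Its product with its adjoint is the integral operator with kernel $Q_m$ on $L^2(E',\mu)$, whose norm is at most $2C/c$ by the Schur test. Thus, for $g$ in that space,
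\[
\int_{E'}g^2d\mu\leq\frac{2C}c\sum_j\frac{\|g_j\|^2_{L^2(\sigma)}}{\ell_j(m)} .
\]
The $\Omega_{ab}$ are skew-adjoint and preserve each $\cH_j$, and $\sum\Omega_{ab}^2$ is the Laplacian. Hence
\begin{equation}\label{eq:Casimir}
\|D^kh_j\|^2_{L^2(\sigma)}=\omega_j^k\lambda_j\|h_j\|^2 .
\end{equation}
It remains to apply the previous inequality to each entry of $D^kh$ and sum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:env}]
Every unit speed geodesic is an integral curve of a field $\sum c_{ab}\Omega_{ab}$ with $\sum c_{ab}^2=1$. Thus $\|\nabla^2h\|_{\op}\leq|D^2h|$. If $y$ is within distance $\rho$ of $x$, Taylor's formula along the geodesic gives, for $i=0,2$,
\[
|D^ih(y)|\leq\sum_k\frac{\rho^k}{k!}|D^{k+i}h(x)|\leq\rho^{-i}\,\cD h(x)\sum_k\frac{\sqrt{(k+i)!}}{k!}.
\]
By \eqref{eq:Casimir} and \eqref{eq:rho}, $\|\cD h\|^2_{L^2(\sigma)}=\sum_je^{\rho^2\omega_j}\lambda_j\|h_j\|^2\leq\kappa_d\|h\|^2$. Finally, rotation invariance, Jensen's inequality, \eqref{eq:rho} and Lemma \ref{lemma:spec} give
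\[
\Esp\,\cD X_1(x)^2=\sum_je^{\rho^2\omega_j}\lambda_j\dim\cH_j\leq\Big(\kappa_d\sum_j\ell_j(d)^{3/4}\dim\cH_j\Big)^{1/n}\leq\Big(\frac{\kappa_d}{\kappa_m}\Big)^{1/n}\leq C .
\]
Here we used $\ell_j(d)^{3/4}\leq\ell_j(m)$ and $\sum_j\ell_j(m)\dim\cH_j=Q_m(x,x)=1/\kappa_m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:cov}]
Let $\beta=1-s_0^2$, which is the sum of $\lambda_j\dim\cH_j$ over the degrees not occurring in $\cV$.

In regime (F) we have $\beta\leq C\sum_{j\leq d-2}n^{(j-d)/2}\leq C/n$ and $s_1^2=s_0^2\omega_d/n$. Let $\zeta$ be one coordinate of a uniform point of $S^{n-1}$. Laplace's formula for the Gegenbauer polynomials reads
\[
r(q)=\Esp\big(q+i\zeta\sqrt{1-q^2}\big)^d=\sum_k(-1)^k\binom d{2k}\Esp\zeta^{2k}\,q^{d-2k}(1-q^2)^k .
\]
Since $\Esp\zeta^{2k}=O(n^{-k})$, the claims on $r$ follow.

In regime (L) we have $\kappa_{2d}=\sum_j\lambda_j^2\dim\cH_j\geq n^{-100}\kappa_d\,\beta$. Therefore
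\[
\beta\leq n^{100}\frac{\kappa_{2d}}{\kappa_d}\leq n^{100}\Big(1+\frac n{2d}\Big)^{-d/2}\leq n^{-3},
\]
because $(1+n/(2d))^{d/2}$ increases with $d$, and $d\to\infty$. By Lemma \ref{lemma:spec}, the degrees not occurring in $\cV$ satisfy $\omega_j/n\leq Cd\log n$. So the derivative of $G_1$ in a unit direction has variance $d-s_1^2\leq C\beta d\log n$.

Let $r_0$ be the covariance function of $G_1$. By evenness we may assume $q=\cos\theta$ with $0\leq\theta\leq\pi/2$. Then
\[
0\leq\beta-r_0(q)=\tfrac12\Esp(G_1(x)-G_1(y))^2\leq C\beta\log n\,\min(1,d\theta^2)\leq C\beta\log n\,(1-q^d).
\]
We conclude from the identity $(1-\beta)(r(q)-q^d)=(\beta-r_0(q))-\beta(1-q^d)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:two}]
If $|F(x)|\leq\eta$, then $|U(x)/s_0|^2\leq vn$ by \eqref{eq:adm}. This gives $p(x)\geq p_0$. For $|q|<1$ and $r=r(q)$, the joint density of $(U(x)/s_0,U(y)/s_0)$ at $(w,w')$, divided by the product of the marginal densities, is
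\[
(1-r^2)^{-n/2}\exp\Big(\frac{2r\langle w,w'\rangle-r^2(|w|^2+|w'|^2)}{2(1-r^2)}\Big).
\]
When $|w|^2,|w'|^2\leq vn$, this is at most $(1-r^2)^{-n/2}\exp(vn|r|/(1+|r|))$. By Lemma \ref{lemma:cov}, replacing $r$ with $q^d$ costs a bounded factor. The joint probability is also at most $p(x)\leq p(x)p(y)/p_0$.

The matrix $\nabla F(x)$ is independent of $U(x)$, and its rows are independent Gaussian vectors with covariance $s_1^2I$. The distance $\delta_i$ from row $i$ to the span of the other rows satisfies $\Prob(\delta_i\leq\sqrt d\,n^{-3/2})\leq Cn^{-3/2}$. The squared Hilbert-Schmidt norm of $\nabla F(x)^{-1}$ is $\sum_i\delta_i^{-2}$. So the second condition in \eqref{eq:near} fails with probability $O(n^{-1/2})$.

Next, $|\det\nabla F(x)|$ is the product of the distances from each row to the span of the preceding ones. A noncentral chi variable stochastically dominates the central one. Hence $|\det\nabla F(x)|/s_1^n$ dominates a product of independent chi variables with $1,\dots,n$ degrees of freedom. The logarithm of this product has mean $\frac12\log n!+O(\log n)$ and variance $O(\log n)$. Since $s_1^n\asymp d^{n/2}$, the third condition holds with probability $1-o(1)$.
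\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:count}]
Fix $x\in T$. For $|w|\leq2\tau$ let $\varphi(w)=\exp_x(w/\sqrt d)$ and $g=F\circ\varphi$. Put $\Theta=g'(0)$, so that $\|\Theta^{-1}\|_{\op}\leq n^2$. On this ball the differential of $\exp_x$ is a parallel transport composed with $I+O(\tau^2)$. By the bound on the Hessian,
\[
g'(w)=(\Theta+O(\tau n^B))(I+O(\tau^2)),\qquad\text{so}\qquad\|\Theta^{-1}g'(w)-I\|_{\op}\leq\frac Cn\leq\frac12 .
\]
In particular $F$ is injective on the cap of radius $2\tau/\sqrt d$ around $x$. The map $w\mapsto w-\Theta^{-1}(g+h\circ\varphi)(w)$ sends the closed ball of radius $\tau$ into itself, because $\tau/2+2n^2\eta=\tau$. By Brouwer's theorem, $F+h$ has a root within distance $\tau/\sqrt d$ of $x$.

Thus $T$ is covered by the $2N(F+h)$ caps of radius $\tau/\sqrt d$ centered at the roots of $F+h$ on $S$. On each of these caps that meets $T$, the map $F$ is injective, and it sends the points of $T$ into $\mathbb B_\eta$. By the area formula and \eqref{eq:near},
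\[
2N(F+h)\,\vol(\mathbb B_\eta)\geq\sigma(T)\,\vol(S)\,d^{n/2}\sqrt{n!}\,e^{-\sqrt n}.
\]
Stirling's formula gives $\vol(S)(2\pi)^{-n/2}\sqrt{n!}\asymp n^{1/4}$. Hence $N(F+h)\geq e^{-o(n)}d_*^{-un/2}d^{n/2}$, which exceeds $N_\alpha$ because $u<\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:intL}]
By evenness we may take $q>0$. Write $q^d=e^{-z}$, so that $1-q^2\leq2z/d$ and $|dq|\leq dz/d$. By Lemma \ref{lemma:spec}, the density of $z$ under the probability measure $Q_m\,d\sigma$ is at most
\[
e^{Cn}d_*^{-n/2}z^{n/2-1}.
\]
Let $z_0=n^{-C'}$, with $C'$ a large constant, and $z_1=d_*^{(1-u)/2}$. We cover $(0,\infty)$ by four ranges.

On $z\leq z_0$ we use $R\leq1/p_0\leq n^{Cn}$. The contribution is at most $1$ if $C'$ is large.

On $z_0\leq z\leq z_1$ we use $1-e^{-2z}\geq z/(1+z)$, which gives $R\leq C(2z_1/z)^{n/2}d_*^{un/2}$. The contribution is at most $e^{Cn}d_*^{-(1-u)n/4}\log(z_1/z_0)$, which tends to $0$ since $d_*\to\infty$.

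On $z\geq2\log n$ we have $q^d\leq n^{-2}$, so $R\leq C$.

The range $z_1<z<2\log n$ is empty unless $d\leq(\log n)^C$. In that case $Q_m\leq(n+1)^{m/2}\leq e^{n^{0.6}}$. On this range $q^2\geq n^{-4/d}\geq n^{-0.1}$ and $q^d\leq e^{-z_1/2}q^2$. So $\log R\leq C+(1+v)nq^d\leq C+nq^2/4$. The density of $q$ under $\sigma$ is at most $C\sqrt n\,e^{-nq^2/2}$, so the contribution is at most $\exp(n^{0.6}-cn^{0.9})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:ineq}]
We may assume $0<q<1$. Write $q^d=e^{-z}$. The left-hand side is $\log\frac{1-e^{-2z}}{1-e^{-2z/d}}$. For fixed $z$, regard it as a function of $\log d$, with $d\geq1$ real. It vanishes at $d=1$. It is convex, because its derivative is $\zeta/(e^\zeta-1)$ with $\zeta=2z/d$. Its quotient by $\log d$ is therefore nondecreasing, and it suffices to treat $d=6$. Put $w=q^2$.

If $w\geq3/4$, then $z=-3\log w\leq0.87$. By the inequality of arithmetic and geometric means, the left-hand side is at least $\log6-5z/6$. The right-hand side is $(1-\tanh(z/2))\log6$. Since $\tanh(z/2)\geq\frac z2(1-\frac{z^2}{12})\geq0.468z$ and $0.468\log6>5/6$, the inequality holds.

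If $w\leq3/4$, we divide both sides by $w^2$. The left-hand side becomes
\[
\frac{\log(1-w^6)-\log(1-w)}{w^2}\geq\frac1w+\frac12+\frac w3+\frac{w^2}4+\frac{w^3}5-\frac{w^4}{1-w^6}.
\]
This last expression is decreasing on $(0,3/4]$ and exceeds $1.92$ at $3/4$. The right-hand side becomes $2\log6\cdot w/(1+w^3)\leq2\log6\cdot2^{2/3}/3<1.9$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:drift}]
We have $\int_0^1\chi_t(x)^2|P_t(x)|^2dt\leq4a^2$ and $|J_xh_t|\leq C\varrho^{-1}|P_t(x)|$. Since $a^2/\varrho^2\leq C\log n$, the first bound follows. So does the second when $\theta\geq\varrho$, because $\int_0^1|\bar b_t^x|^2dt\leq Ca^2$ for every $x$.

Let $\theta<\varrho$. Along a unit speed geodesic, the derivative of $P_t$ has norm at most $\varrho^{-1}|P_t|$. Hence
\[
|P_t(y)-P_t(x)|\leq2(\theta/\varrho)|P_t(x)|,\qquad|P_t(x)|\leq e\,|P_t(y)|.
\]
By the second inequality, both $\chi_t(x)$ and $\chi_t(y)$ vanish once $\Phi_t(x)\geq2ea$. Before that time the first inequality gives $|\Phi_t(x)-\Phi_t(y)|\leq4ea\theta/\varrho$. Thus $|\chi_t(x)-\chi_t(y)|\leq4e\theta/\varrho$, and $|\bar b_t^x-\bar b_t^y|\leq C(\theta/\varrho)|P_t(x)|$. Squaring and integrating up to that time gives the bound $Ca^2\theta^2/\varrho^2$.
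\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:mom}]
We use repeatedly that a continuous martingale $\mathcal M$ with $\mathcal M_0=0$ and bracket $\langle\mathcal M\rangle_1\leq z$ satisfies $\Esp e^{k\mathcal M_1}\leq e^{k^2z/2}$ for all real $k$.

\smallskip
\noindent{\it One point.}
By Lemma \ref{lemma:drift} and Girsanov's theorem, $Y_x$ is standard Gaussian under $L_x\Prob$. So, by Lemma \ref{lemma:two}, the event $Y_x\in\Gamma_x$ has probability $(1-o(1))p(x)$ under this measure. Under the same measure, $\log L_x$ is a martingale with bracket $O(\log n)$ plus a term $O(\log n)$. It exceeds $n^{2/3}$ with probability at most $\exp(-cn^{4/3}/\log n)=o(p_0)$. Hence $\Esp M_x\geq1/2$ for $x\in E$, which is the first claim.

\smallskip
\noindent{\it Two points.}
Put $\delta=n^{-1/(2d)}$. For $x,y\in E$ with $y\neq\pm x$ we shall prove
\begin{align}
\Esp M_xM_y&\leq e^{C\sqrt n\log n}R(q),\label{eq:crude}\\
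\Esp M_xM_y&\leq Ce^{Cn|q|^d}\qquad\text{if }|q|\leq\delta.\label{eq:fine}
\end{align}
For \eqref{eq:crude} let $Z=(W(x),W(y))/s_0$ and $b=(\bar b^x,\bar b^y)$. For \eqref{eq:fine} let $Z=(J_xW,J_yW)$ and $b=(b^x,b^y)$. In each case $Z$ is a Brownian motion with some covariance $\Sigma$. We check below that $\Sigma$ is invertible and that $\int_0^1\langle b,\Sigma^{-1}b\rangle dt\leq C\log n$. Put
\[
L=\exp\Big(-\int_0^1\langle\Sigma^{-1}b,dZ\rangle-\frac12\int_0^1\langle b,\Sigma^{-1}b\rangle dt\Big),\qquad\widetilde\Prob=L\,\Prob .
\]
Under $\widetilde\Prob$, the process $\widetilde Z=Z+\int b\,dt$ is a Brownian motion with covariance $\Sigma$. So the first components of $Y_x$ and $Y_y$ have the joint law of $(U(x),U(y))/s_0$. By Lemma \ref{lemma:two}, $\widetilde\Prob(Y_x\in\Gamma_x,Y_y\in\Gamma_y)\leq p(x)p(y)R(q)$. H\"older's inequality now gives, for $k>1$,
\begin{equation}\label{eq:Holder}
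\Esp M_xM_y\leq R(q)\,p_0^{-2/k}\,\big\|L_xL_y/L\big\|_{L^k(\widetilde\Prob)} .
\end{equation}

In the first case,
\[
\langle b,\Sigma^{-1}b\rangle=\frac{|\bar b^x+\bar b^y|^2}{2(1+r(q))}+\frac{|\bar b^x-\bar b^y|^2}{2(1-r(q))}.
\]
This is unchanged when $y$ is replaced by $-y$, so we may assume $q=\cos\theta\geq0$. By Lemma \ref{lemma:cov}, $1+r(q)\geq1/2$ and $1-r(q)\geq c\theta^2$. By Lemma \ref{lemma:drift}, the time integral is at most $C\log n$. Consequently, under $\Prob$, the logarithm of $(L_xL_y)^kL^{1-k}$ is a martingale with bracket at most $Ck^2\log n$ plus a term at most $Ck\log n$. The norm in \eqref{eq:Holder} is thus at most $e^{Ck\log n}$. Taking $k=\sqrt n$ proves \eqref{eq:crude}.

In the second case, let $w$ and $w'$ be unit tangent vectors at $x$ and $y$. The covariances between $(U_1(x),\partial_wU_1(x))$ and $(U_1(y),\partial_{w'}U_1(y))$ are $s_0^2$ times
\[
r,\qquad r'\langle w,y\rangle,\qquad r'\langle w',x\rangle,\qquad r'\langle w,w'\rangle+r''\langle w,y\rangle\langle w',x\rangle .
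\]
By Lemma \ref{lemma:cov}, $\Sigma$ is invertible and $H=\Sigma^{-1}-I$ has operator norm at most $\varepsilon:=C(|q|+n^{-1/2})^{d-2}=o(1)$. In particular $\int_0^1\langle b,\Sigma^{-1}b\rangle dt\leq C\log n$. From the definitions,
\[
\frac{L_xL_y}L=\exp\Big(\int_0^1\langle Hb,d\widetilde Z\rangle-\frac12\int_0^1\langle Hb,b\rangle dt\Big).
\]
The norm in \eqref{eq:Holder} is therefore at most $\exp(C(\varepsilon+k\varepsilon^2)\log n)$. Take $k=n\log n$, so that $p_0^{-2/k}\leq C$. We have $\varepsilon\log n\to0$ and
\[
k\varepsilon^2\log n\leq C\delta^{d-4}(\log n)^2\,n(|q|+n^{-1/2})^d\leq1+n|q|^d .
\]
Since $R(q)\leq Ce^{Cn|q|^d}$ for $|q|\leq\delta$, this proves \eqref{eq:fine}.

\smallskip
\noindent{\it Integration.}
It remains to bound $\int_E|Q_{m'}(x,y)|\,\Esp M_xM_y\,d\sigma(y)$ for $m'\in\{0,m\}$.

Under the probability measure $|Q_{m'}|\,d\sigma$, the variable $q^2$ has the Beta law with parameters $\frac{m'+1}2$ and $\frac n2$. The moments of $nq^2$ are thus bounded by those of a chi-square variable with $m+1$ degrees of freedom, and $e^{nq^2/4}$ has mean at most $2^{(m+1)/2}$. Suppose $|q|\leq\delta$. If $nq^2\leq8(m+1)$, then $n|q|^d\leq C$ by the choice of $m$. Otherwise $Cn|q|^d\leq nq^2/8\leq nq^2/4-(m+1)$. By \eqref{eq:fine}, the range $|q|\leq\delta$ contributes $O(1)$.

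For $|q|>\delta$, Lemma \ref{lemma:ineq} and $v=u\log d$ give
\[
(1-q^2)^{n/2}R(q)\leq C\big(1+q^2+\dots+q^{2d-2}\big)^{-(1-u)n/2}\leq Ce^{-cn\delta^2}.
\]
We use this where $1-q^2\geq n^{-C'}$, and $R\leq1/p_0$ elsewhere. For $C'$ large we obtain $\int_{|q|>\delta}R\,d\sigma\leq n^Ce^{-cn\delta^2}$. Finally, $|Q_{m'}|\leq(n+1)^{m/2}$ by Jensen's inequality. By \eqref{eq:crude}, the range $|q|>\delta$ contributes at most
\[
\exp\big(Cn^{1-2/d}\log n+C\sqrt n\log n-cn^{1-1/d}\big),
\]
which tends to $0$.
\end{proof}

\end{document}
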